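\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}{{\overline{\imath}}}
\newcommand{\jv}{{\overline{\jmath}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\phof}{P_{\mathrm{Hof}}}

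\begin{document}

\title[The dimension of piecewise affine repellers]{An elementary proof of the dimension formula for piecewise expanding affine repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Rams and Simon computed the Hausdorff dimension of the repeller of a piecewise affine skew product over an expanding interval map or a Markov map. We give a self-contained proof of their formula. It needs no inverse theorem for entropy, no Ledrappier--Young formula and none of Hofbauer's theory. In both the diagonal and the triangular case, the main step is a first-order Taylor expansion of a test function. The proof also gives the box dimension, and it replaces Rapaport's condition by non-diagonalisability.
\end{abstract}

\maketitle

\section{Introduction and Statements}

The graph of the Takagi function consists of two affine copies of itself. The graphs used in fractal interpolation and image compression often have a weaker property: each piece is an affine copy of only a part of the graph. Such a graph is the repeller of a piecewise affine skew product, and Barnsley asked for its dimension. B\'ar\'any, Rams and Simon \cite{BRS} answered the question by combining several deep results. Our aim is to prove their formula from textbook facts.

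Let $I_1,\dots,I_M$ be disjoint non-empty open subsets of $[0,1]^d$ whose closures cover the cube. For $(x,z)\in\R^d\times\R$ put
$$
f_i(x)=\gamma_iU_ix+b_i,\qquad g_i(x,z)=\ip{a_i}{x}+\lambda_iz+t_i,\qquad F_i=(f_i,g_i),
$$
where $U_i\in O(d)$, $1<|\lambda_i|<\gamma_i$ and $f_i(I_i)\subseteq[0,1]^d$. Let $f=f_i$ on $I_i$ and $F=F_i$ on $I_i\times\R$. Above each $x$ whose orbit stays in $\bigcup_iI_i$ there is exactly one point $(x,G(x))$ with a bounded $F$-orbit. The \emph{repeller} $\Lambda$ is the closure of the graph of the bounded function $G$.

We call $f$ an \emph{interval map} if $d=1$ and the $I_i$ are intervals. We call it \emph{Markov} if, for all $i,j$, the set $f(I_i)$ either contains $I_j$ (written $i\to j$) or is disjoint from it. For a Markov partition in the sense of \cite{BRS}, take the interiors of the closures of its elements. We call $f$ \emph{transitive} if it has a dense orbit.

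A word $w=w_1\dots w_n$ is \emph{admissible} if the cylinder $I_w=\bigcap_{j=1}^nf^{-(j-1)}I_{w_j}$ is non-empty. Let $\Sigma_n$ be the set of admissible words of length $n$, and let $\Sigma$ be the subshift they define. With $\gamma_w=\prod_j\gamma_{w_j}$ and $\lambda_w=\prod_j\lambda_{w_j}$, put
$$
\varphi^s(w)=|\lambda_w|^{-1}\gamma_w^{1-s},\qquad P(s)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\Sigma_n}\varphi^s(w)\qquad(s\geq1).
$$
The pressure $P$ has a unique zero $s_0$, and $s_0>d$ (Section~\ref{sec:symb}). For Markov maps $P$ is the pressure used in \cite{BRS}. For interval maps \cite{BRS} uses Hofbauer's pressure, which has the same zero (Lemma~\ref{lem:hof}).

As in \cite{BRS}, we handle invariant measures through the coding. An ergodic measure $\mu$ on $\Sigma$ has exponents $\chi_1=\int\log\gamma_{w_1}\,d\mu$ and $\chi_2=\int\log|\lambda_{w_1}|\,d\mu$, and Lyapunov dimension
$$
D(\mu)=\min\Big\{\frac{h_\mu}{\chi_2},\ 1+\frac{h_\mu-\chi_2}{\chi_1}\Big\}.
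$$
The formula to be proved is
\begin{equation}\label{eq:main}
\dim_H\Lambda=\dim_B\Lambda=\sup_{\mu\text{ ergodic}}D(\mu)=s_0.
\end{equation}

The map $F_i$ sends a hyperplane $z=\ip vx+c$ of slope $v\in\R^d$ to a hyperplane of slope
$$
h_i(v)=\gamma_i^{-1}U_i(\lambda_iv+a_i).
$$

\begin{definition}
(1) Suppose that all $a_i=0$, so that the $g_i$ are maps of $\R$. The system $\{g_i^{-1}\}$ satisfies \emph{Hochman's exponential separation condition} (HESC) if there is $c>0$ such that, for infinitely many $n$, the $M^n$ points $g_{w_1}^{-1}\circ\dots\circ g_{w_n}^{-1}(0)$ are at mutual distances at least $c^n$.

(2) Suppose that $f$ is an interval map. An \emph{invariant slope field} is a step function $e\colon[0,1]\to\R$ such that, for each $i$, we have $e(f(x))=h_i(e(x))$ for all but finitely many $x\in I_i$.
\end{definition}

\begin{theorem}[Diagonal]\label{thm:diag}
Let $f$ be an interval map or a Markov map. If all $a_i=0$ and $\{g_i^{-1}\}$ satisfies HESC, then \eqref{eq:main} holds.
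\end{theorem}

\begin{theorem}[Triangular, non-Markov]\label{thm:tri}
Let $f$ be a transitive interval map. If $F$ has no invariant slope field, then \eqref{eq:main} holds.
\end{theorem}

\begin{theorem}[Triangular, Markov]\label{thm:markov}
Let $f$ be Markov, and let $\CC$ be an irreducible class of the graph $i\to j$ whose words have pressure zero at $s_0$. Suppose that there are no vectors $(e_i)_{i\in\CC}$ with $h_i(e_i)=e_j$ for all edges $i\to j$ in $\CC$. Then \eqref{eq:main} holds.
\end{theorem}

Theorem~\ref{thm:diag} corresponds to Theorems~1.2 and~1.4 of \cite{BRS}, and Theorems~\ref{thm:tri} and~\ref{thm:markov} to Theorems~1.3 and~1.5 there. Section~\ref{sec:ex} compares the hypotheses. Our statements contain those of \cite{BRS}, with two exceptions in which the printed statements are false.
\begin{itemize}
\item Theorem~1.4 of \cite{BRS} allows fibres $\R^k$, although its proof treats only $k=1$. It fails for $k=2$ (Example~\ref{ex:k2}).
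\item The weakest reading of the condition ``essentially non-diagonal'' in Theorem~1.3 of \cite{BRS} is insufficient for some maps with a point of $\bigcup_iI_i$ outside every $f(I_j)$ (Example~\ref{ex:kink}). For all other maps we cover this reading too.
\end{itemize}

The proof in \cite{BRS} handles non-Markov maps with Hofbauer's theory of conformal measures and Markov subsets. It passes to projections by the Ledrappier--Young formula \cite{BK}. It then quotes Hochman \cite{Ho} in the diagonal case, and B\'ar\'any, Hochman and Rapaport \cite{BHR} or Rapaport \cite{Ra} in the triangular case. Both \cite{Ho} and \cite{BHR} rest on Hochman's inverse theorem for entropy.

We replace these three theorems by one short argument, used twice. We find a random variable $Y$ that is almost orthogonal to all functions of the projected point, but is correlated with a small displacement of that point. By Taylor's formula, the derivative of every test function then has almost zero mean. So the projected measure is nearly flat at one scale, and self-affinity passes flatness to smaller scales.

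The closest earlier work is the following. Wu \cite{Wu} had the idea of comparing two nearby projections through the measures on the fibres. Li, Pan, Tong and Xu \cite{LPTX} and Li, Pan and Zhang \cite{LPZ} applied it to iterated function systems, and \cite{LPZ} uses a self-coupling of the random direction, as we do. Those papers obtain much more general projection theorems, and they conclude with an entropy increase theorem. Our contribution at this point is the covariance computation in Proposition~\ref{prop:tri}, which makes such a theorem unnecessary here. Proposition~\ref{prop:diag} reproves a special case of \cite{Ho}, starting from the same entropy count. Kittle and Kogler \cite{KK} report an eight-page self-contained proof of Hochman's theorem in their supplementary material. We have not seen it and claim no priority over it. For surfaces related to Theorem~\ref{thm:markov}, see \cite{BV,Ma}. Other borrowed ideas are credited where they are used.

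\subsection*{Organisation}
Section~\ref{sec:prelim} fixes notation and finds large families of loops in the base. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:core} contains the main argument, for a family of loops with equal expansion rates. Section~\ref{sec:lower} deduces the theorems, and Section~\ref{sec:ex} discusses the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics and slopes}\label{sec:symb}
For a word $w$ of length $|w|=n$ write
$$
\psi_w=f_{w_1}^{-1}\circ\dots\circ f_{w_n}^{-1},\qquad \Phi_w=F_{w_1}^{-1}\circ\dots\circ F_{w_n}^{-1},\qquad h_w=h_{w_n}\circ\dots\circ h_{w_1}.
$$
The $\Phi_i$ are contractions for the norm $C|x|+|z|$ with $C$ large. By Baire's theorem, each non-empty $I_w$ contains a point at which $G$ is defined, so $\Phi_w(\Lambda)$ meets $\Lambda$. Hence $\lim_n\Phi_{w_1\dots w_n}(0)\in\Lambda$ for every $(w_j)\in\Sigma$.

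The closures of the sets $I_w\subseteq\psi_w([0,1]^d)$, $w\in\Sigma_n$, cover the cube. Thus $\sum_{w\in\Sigma_n}\gamma_w^{-d}\geq1$ and $P(d)\geq\min_i\log(\gamma_i/|\lambda_i|)>0$. Since $P$ is continuous and decreases strictly to $-\infty$, it has a unique zero $s_0>d$.

The map $h_w$ is a similarity of ratio $|\lambda_w|/\gamma_w<1$. We call its fixed point $e_w$ the \emph{fixed slope} of $w$. Fix a closed ball $\BB$, centred at $0$, that every $h_i$ maps into itself. For the projections $L_v(x,z)=z-\ip vx$, a direct computation gives
\begin{equation}\label{eq:proj}
L_v\circ\Phi_w=\lambda_w^{-1}L_{h_w(v)}+L_v(\Phi_w(0)).
\end{equation}

\subsection{Loops}
Let $K,K'$ be non-empty open sets. A word $w$ \emph{leads from $K$ to $K'$} if $\psi_w(K')\subseteq K\cap I_w$, or equivalently if $f^{|w|}(K\cap I_w)\supseteq K'$. Such words can be concatenated. A \emph{loop at $J$} is a word that leads from $J$ to $J$. The next lemma is a weighted form of the horseshoe argument of Misiurewicz and Szlenk \cite{MS}.

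\begin{lemma}\label{lem:loops}
Let $f$ be an interval map or a Markov map, and let $1\leq s<s_0$. There is a cylinder $J$ such that the sum of $\varphi^s(w)$ over the loops $w$ at $J$ is infinite.
\end{lemma}

\begin{proof}
Put $\vartheta=\max_i\varphi^s(i)<1$. Take $m=1$ if $f$ is Markov, and otherwise take $m$ with $2\vartheta^m<1$. For an admissible word $c_0\dots c_t$ with $c_j\in\Sigma_m$, put $K_j=f^{jm}(I_{c_0\dots c_j})$. Then $K_0=I_{c_0}$ and $K_{j+1}=f^m(K_j)\cap I_{c_{j+1}}$. Call $j$ \emph{full} if $K_j=I_{c_j}$.

In the Markov case every index is full. In the interval case $f^m(K_j)$ is an interval, so at most two admissible choices of $c_{j+1}$ make $j+1$ non-full. In both cases, therefore, the words with no positive full index have finite total weight $\varphi^s$.

For $c,c'\in\Sigma_m$, let $R(c,c')$ be the sum of $\varphi^s(c_0\dots c_{t-1})$ over the admissible words $c_0\dots c_t$ in which $c_0=c$, $c_t=c'$ and $t$ is the first positive full index. This is a finite matrix with finite entries. After a full index $j$, the later sets $K_{j'}$ do not depend on $c_0,\dots,c_{j-1}$. Cutting words at their full indices gives
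$$
\sum_{t\geq1}\sum_{w\in\Sigma_{tm}}\varphi^s(w)\leq C\sum_{k\geq0}\sum_{c,c'}R^k(c,c').
$$
The left side is infinite because $P(s)>0$. So $R$ has spectral radius at least one, and by the Perron--Frobenius theorem $\sum_kR^k(c,c)=\infty$ for some $c$. The terms of this sum with $k\geq1$ are the weights of distinct loops at $I_c$.
\end{proof}

Call a set of words \emph{homogeneous} if each letter occurs the same number of times in all of them. Passing to such a set is a standard device; see \cite{PS}.

\begin{lemma}\label{lem:type}
Suppose that $s<s'$ and that the sum of $\varphi^{s'}$ over the loops at $J$ is infinite. Then there are homogeneous sets $W$ of loops at $J$ with $\sum_{w\in W}\varphi^s(w)$ arbitrarily large.
\end{lemma}

\begin{proof}
The loops of length $n$ split into at most $(n+1)^M$ homogeneous sets. If the sums in question were bounded by $C$, the sum of $\varphi^{s'}$ over all loops would be at most $C\sum_n(n+1)^M(\min_i\gamma_i)^{-(s'-s)n}<\infty$.
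\end{proof}

\subsection{Entropy}
Logarithms are natural, $H$ is Shannon entropy and $\mathrm I$ is mutual information. Besides the chain rule we use three facts from \cite{CT}.
\begin{itemize}
\item[(E1)] (Fano.) If $A$ and $A'$ take values in a fixed finite set, then $H(A\mid A')$ tends to zero with $\PP(A\neq A')$.
\item[(E2)] (Pinsker.) The law of $(A,B,C)$ is within $L^1$-distance $\sqrt{2\,\mathrm I(A;B\mid C)}$ of the law that has the same $(A,C)$- and $(B,C)$-marginals and makes $A$ and $B$ conditionally independent given $C$.
\item[(E3)] If $A$ is integer valued, then $H(A\mid C)\leq\frac12\log\big(2\pi e\,(\E\operatorname{Var}(A\mid C)+\frac1{12})\big)$.
\end{itemize}

\section{Upper bound for the general case}\label{sec:upper}

\begin{lemma}\label{lem:upper}
We have $\overline{\dim}_B\Lambda\leq s_0$, and $D(\mu)\leq s_0$ for every ergodic $\mu$.
\end{lemma}

\begin{proof}
Let $s>s_0$ and let $r$ be small. The sets $\Phi_w(\Lambda)$ cover $\Lambda$, where $w$ runs over the admissible words that have $\gamma_w\geq1/r$ while no proper prefix does. Each of these sets has width $O(r)$. By \eqref{eq:proj} with $v=0$, it has height $O(|\lambda_w|^{-1})$. So it can be covered by $O(|\lambda_w|^{-1}/r)=O(r^{-s}\varphi^s(w))$ cubes of side $r$. The sum of $\varphi^s$ over all admissible words is finite, and the first claim follows.

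Jensen's inequality gives $\sum_{w\in\Sigma_n}\mu[w]\log(\varphi^{s_0}(w)/\mu[w])\leq\log\sum_{w\in\Sigma_n}\varphi^{s_0}(w)$. Dividing by $n$ and taking the limit, we get $h_\mu-\chi_2-(s_0-1)\chi_1\leq0$, which gives the second claim.
\end{proof}

\section{Lower bound for a homogeneous family of loops}\label{sec:core}

\begin{theorem}\label{thm:core}
Let $W$ be a homogeneous set of $N$ loops at $J$, with $\gamma_w=1/\alpha$ and $\lambda_w=1/\beta>0$ for $w\in W$. Suppose that $N\beta\alpha^{d-1}>1$ and that one of the following holds.
\begin{itemize}
\item[(i)] The fixed slopes $e_w$, $w\in W$, are not all equal.
\item[(ii)] All $a_i=0$, and $\{g_i^{-1}\}$ satisfies HESC.
\end{itemize}
Then $\dim_H\Lambda\geq1+\log(N\beta)/\log(1/\alpha)$.
\end{theorem}

The theorem follows from Propositions~\ref{prop:tri}, \ref{prop:diag} and~\ref{prop:dim} below.

\subsection{A random projection}
Let $\omega=(\omega_n)_{n\in\Z}$ be independent and uniform on $W$. Let $T$ be the left shift, $\FF_n=\sigma(\omega_j:j\leq n)$ and $\omega_1^n=\omega_1\dots\omega_n$. Put
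$$
\xi=\lim_{n\to\infty}\Phi_{\omega_1^n}(0)\in\Lambda,\qquad V=\lim_{n\to\infty}h_{\omega_0}\circ h_{\omega_{-1}}\circ\dots\circ h_{\omega_{-n}}(0),\qquad Z=L_V(\xi),
$$
and let $X\in\R^d$ be the base coordinate of $\xi$. So the past chooses a slope, and the future chooses a point. Since $V\circ T=h_{\omega_1}(V)$, formula \eqref{eq:proj} gives
\begin{equation}\label{eq:rec}
Z=A_n+\beta^nZ\circ T^n,\qquad\text{where $A_n$ is $\FF_n$-measurable.}
\end{equation}
Fix $C_0$ with $|Z|\leq C_0$.

The sets $\psi_u(J)$, $u\in W^n$, are disjoint copies of $J$ scaled by $\alpha^n$, and $X$ lies in the closure of $\psi_{\omega_1^n}(J)$. Comparing volumes, we obtain the following.
\begin{itemize}
\item[(V)] If $X$ lies in a given ball of radius $\alpha^n$, there are $O(1)$ possibilities for $\omega_1^n$. If $X$ lies in a given affine hyperplane, there are $O(\alpha^{-(d-1)n})$.
\end{itemize}

Put $\GG=\sigma(\FF_0,Z)$ and $\kappa=H(\omega_1\mid\GG)$. This fibre entropy is familiar from Ledrappier--Young theory; see \cite{FH}. We need only the following facts about it.

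\begin{lemma}\label{lem:fibre}
\textup{(a)} $H(\omega_1^n\mid\GG)=n\kappa$ and $H(\omega_1^n\mid\FF_0,\lfloor\beta^{-n}A_n\rfloor)\leq n\kappa+o(n)$.

\textup{(b)} The conditional covariance matrix $\Gamma$ of $X$ given $\GG$ is almost surely invertible.
\end{lemma}

\begin{proof}
Let $\iota_n=-\log\PP(\omega_1^n=u\mid\GG)$, evaluated at $u=\omega_1^n$. By \eqref{eq:rec} we have $\sigma(\GG,\omega_1^j)=T^{-j}\GG$. Hence $\iota_n=\sum_{j<n}\iota_1\circ T^j$. It follows that $\E\iota_n=n\kappa$ and, by Birkhoff's theorem, that $\iota_n/n\to\kappa$ almost surely.

We claim that $H(\omega_1\mid\FF_0,\widetilde Z)\leq\kappa+o(1)$ as $r\to0$, uniformly over random variables with $|\widetilde Z-Z|\leq r$. By martingale convergence, there is a finite partition $\QQ$ of $\R$ into intervals, with no endpoint an atom of $Z$, such that $H(\omega_1\mid\FF_0,\QQ(Z))\leq\kappa+\eps$. Then
$$
H(\omega_1\mid\FF_0,\widetilde Z)\leq\kappa+\eps+H(\QQ(Z)\mid\QQ(\widetilde Z)),
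$$
and the last term tends to zero by (E1). This proves the claim.

By \eqref{eq:rec}, $\FF_j$ and $\lfloor\beta^{-n}A_n\rfloor$ determine $Z\circ T^j$ up to an error $(C_0+1)\beta^{n-j}$. So the claim and stationarity give $H(\omega_{j+1}\mid\FF_j,\lfloor\beta^{-n}A_n\rfloor)\leq\kappa+o(1)$ as $n-j\to\infty$. Summing over $0\leq j<n$ completes (a).

The integer $\lfloor\beta^{-n}A_n\rfloor$ takes $O(\beta^{-n})$ values, so (a) implies $\kappa\geq\log(N\beta)$. Hence we can choose $\kappa'$ with $(d-1)\log(1/\alpha)<\kappa'<\kappa$. By (V), almost surely every affine hyperplane $E$ satisfies
$$
\PP(X\in E\mid\GG)\leq\PP(\iota_n<n\kappa'\mid\GG)+O(\alpha^{-(d-1)n}e^{-n\kappa'})\longrightarrow0.
$$
This proves (b).
\end{proof}

\subsection{Flatness at one scale}
Fix a smooth function $\zeta$ with $\one_{[-1,1]}\leq\zeta\leq\one_{[-2,2]}$. For a probability measure $\theta$ on $\R$ and $r>0$, put
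$$
p(y)=\int\zeta\Big(\frac{y-z}r\Big)\,d\theta(z),\qquad\delta(\theta,r)=\int|p'(y)|\,dy.
$$
This is a first-order version of Kittle's \emph{detail} \cite{Ki}. The \emph{test function} of $\theta$ at scale $r$ is $\Psi(z)=-r^{-1}\int\zeta(\frac{y-z}r)\operatorname{sgn}p'(y)\,dy$. It satisfies
\begin{equation}\label{eq:test}
|\Psi|,\ r|\Psi'|,\ r^2|\Psi''|\leq C_\zeta,\qquad\int r\Psi'\,d\theta=\delta(\theta,r).
\end{equation}

From now on, $\theta$ is the conditional law of $Z$ given $\FF_0$, and $\delta(r)=\E\,\delta(\theta,r)$. By \eqref{eq:rec}, $\theta$ is the average over $\omega_1$ of translates of $\theta\circ T$ scaled by $\beta$. The quantity $\delta(\theta,r)$ is convex in $\theta$, invariant under translations, and unchanged when $\theta$ and $r$ are scaled together. Therefore
\begin{equation}\label{eq:mono}
\delta(\beta r)\leq\delta(r).
\end{equation}

\begin{proposition}[Triangular case]\label{prop:tri}
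Under \textup{(i)}, $\inf_r\delta(r)=0$.
\end{proposition}

\begin{proof}
Let $\eps>0$. By Lemma~\ref{lem:fibre}(b), there is $\Omega\in\GG$ with $\PP(\Omega)\geq1-\eps$ on which $\Gamma^{-1}$ is bounded. The bounded random vector $Y=\one_\Omega\Gamma^{-1}(X-\E[X\mid\GG])$ satisfies
\begin{equation}\label{eq:Y}
\E[Y\mid\GG]=0,\qquad\E[YX^{\mathsf T}\mid\GG]=\one_\Omega\,\mathrm{Id}.
\end{equation}

Obtain $\omega^*$ from $\omega$ by replacing the coordinates $\omega_j$, $j\leq-\ell$, with independent copies. A star denotes evaluation at $\omega^*$. Since $Y$ can be approximated in $L^1$ by functions of finitely many coordinates, $\E|Y-Y^*|\to0$ as $\ell\to\infty$.

Put $\rho=\alpha/\beta$ and $\Delta=\rho^{-\ell}(V-V^*)$. As $\xi^*=\xi$, we have
$$
Z^*=Z+\rho^\ell\ip\Delta X.
$$
Each $h_w$, $w\in W$, is a similarity of ratio $\rho$. So $|\Delta|$ is the distance between $V\circ T^{-\ell}$ and a copy of it independent of $\omega$. The continuous function $V$ takes every value $e_w$, so by (i) it has positive variance $\tau=\E|V-\E V|^2$. Thus $\E[|\Delta|^2\mid\omega]\geq\tau$. Put
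$$
\Delta_0=\Delta\big/\E[|\Delta|^2\mid\omega].
$$
Both $\Delta$ and $\Delta_0$ are bounded uniformly in $\ell$. They are measurable with respect to the $\sigma$-algebra $\HH$ generated by the two pasts, and $\E[\ip{\Delta_0}\Delta\mid\omega]=1$.

The new coordinates are independent of $\omega$, so \eqref{eq:Y} remains true with $\sigma(\HH,Z)$ in place of $\GG$. By symmetry, $\E[Y^*\mid\HH,Z^*]=0$. Let $K\geq1$, and let $\Psi$ be the test function of $\theta$ at scale $r=K\rho^\ell$. It is $\HH$-measurable, so
$$
\E[\ip{\Delta_0}Y\Psi(Z)]=0=\E[\ip{\Delta_0}{Y^*}\Psi(Z^*)].
$$
Consequently, with constants independent of $K$ and $\ell$,
$$
\E\big[\ip{\Delta_0}Y\big(\Psi(Z^*)-\Psi(Z)\big)\big]=O(\E|Y-Y^*|).
$$
By \eqref{eq:test} and Taylor's formula, $\Psi(Z^*)-\Psi(Z)=K^{-1}\ip\Delta X\,r\Psi'(Z)+O(K^{-2})$. Conditioning first on $\sigma(\HH,Z)$ and then on $\omega$, we get
$$
\E[\ip{\Delta_0}Y\ip\Delta X\,r\Psi'(Z)]=\E[\one_\Omega\ip{\Delta_0}\Delta\,r\Psi'(Z)]=\E[\one_\Omega\,r\Psi'(Z)]\geq\delta(r)-C_\zeta\eps.
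$$
Therefore $\delta(K\rho^\ell)\leq C_\zeta\eps+O(K^{-1}+K\,\E|Y-Y^*|)$. Let $\ell\to\infty$, then $K\to\infty$, then $\eps\to0$.
\end{proof}

\begin{proposition}[Diagonal case]\label{prop:diag}
Under \textup{(ii)}, $\inf_r\delta(r)=0$.
\end{proposition}

\begin{proof}
Here $V=0$, so the past plays no role. The maps of the fibre given by the words of $W^n$ have the same linear part. Appending a common suffix to two of these words therefore does not change the distance between the images of $0$. So HESC gives $c\in(0,1)$ and infinitely many $n$ for which the $N^n$ values of $A_n$ are $c^n$-separated. We let $n\to\infty$ along these values.

Fix an integer $q\geq2$ with $\log(N\beta)\log q>4\log(1/c)$. Put
$$
t=\Big\lceil\frac{n\log(1/c)}{\log q}\Big\rceil,\qquad r_j=\beta^nq^{-j},\qquad\eta_j=\lfloor A_n/r_j\rfloor.
$$
Each $\eta_{j+1}$ determines $\eta_j$, and $\eta_t$ determines $\omega_1^n$. Let $H_j=H(\eta_{j+1}\mid\eta_j)\leq\log q$ and $\epsilon_j=\mathrm I(\eta_{j+1};Z\mid\eta_j)$. Given $Z$, there are $O(1)$ possibilities for $\eta_0$. So the chain rule and Lemma~\ref{lem:fibre}(a) give
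\begin{align*}
\sum_{j<t}H_j&=H(\omega_1^n)-H(\eta_0)\geq n\log(N\beta)-O(1),\\
\sum_{j<t}\epsilon_j&=H(\omega_1^n\mid\eta_0)-H(\omega_1^n\mid Z,\eta_0)\leq(n\kappa+o(n))-(n\kappa-O(1))=o(n).
\end{align*}
For large $n$ the average of the $H_j$ is at least $4$, so a proportion at least $1/\log q$ of them are at least $3$. The average of the $\epsilon_j$ tends to zero. Hence we can choose $j=j(n)$ with $H_j\geq3$ and $\epsilon_j\to0$.

Put $Y=\eta_{j+1}-\E[\eta_{j+1}\mid\eta_j]$ and $\Theta=A_n/r_{j+1}-q\eta_j$. Both are bounded by $q$. By (E3), $\E Y^2\geq4$. Since $\Theta$ differs from $\eta_{j+1}-q\eta_j$ by less than one,
$$
\E[Y\Theta]\geq\E Y^2-\E|Y|\geq1.
$$
The variable $\widetilde Z=\beta^nZ\circ T^n$ is independent of $(Y,\Theta)$, and $Z-r_j\eta_j=\widetilde Z+r_{j+1}\Theta$. Let $\Psi$ be the test function of the law of $\widetilde Z$ at scale $Kr_{j+1}$. As $\E Y=0$, Taylor's formula and \eqref{eq:test} give
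$$
\E[Y\Psi(Z-r_j\eta_j)]=K^{-1}\,\E[Y\Theta]\,\delta(Kq^{-j-1})+O_q(K^{-2}).
$$
The left side would vanish if $\eta_{j+1}$ and $Z$ were conditionally independent given $\eta_j$. By (E2) it is $O_q(\sqrt{\epsilon_j})$. Therefore $\delta(Kq^{-j-1})=O_q(K^{-1}+K\sqrt{\epsilon_j})$. Let $n\to\infty$, then $K\to\infty$.
\end{proof}

\subsection{From flatness to dimension}
The second step of the next proof is a form of the local entropy averages of Hochman and Shmerkin \cite{HS}. All balls are closed.

\begin{proposition}\label{prop:dim}
If $\inf_r\delta(r)=0$, then $\dim_H\Lambda\geq1+\log(N\beta)/\log(1/\alpha)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the projection has full entropy.} Put $S(r)=-\E\log\theta(B(Z,r))$, a non-negative non-increasing function. Let $K\geq4$ be a power of $1/\beta$. Comparing $p(z)$ with the average of $p$ over $B(z,Kr/2)$, we get
$$
\theta(B(z,r))\leq p(z)\leq\frac4K\,\theta(B(z,Kr))+\int_{B(z,Kr/2)}|p'(y)|\,dy.
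$$
Divide by $\theta(B(z,Kr))$ and integrate with respect to $d\theta(z)$. If $z\in B(y,Kr/2)$, then $B(z,Kr)\supseteq B(y,Kr/2)$. So by Fubini's theorem the last term contributes at most $\delta(\theta,r)$. Jensen's inequality now gives
$$
S(r)\geq S(Kr)-\log(4/K+\delta(r)).
$$
Choose $r_0$ with $\delta(r_0)\leq1/K$. By \eqref{eq:mono}, $S(r)\geq S(Kr)+\log(K/5)$ for all $r=r_0K^{-j}$, $j\geq0$. Since $K$ can be arbitrarily large,
\begin{equation}\label{eq:full}
\liminf_{r\to0}\frac{S(r)}{\log(1/r)}\geq1.
\end{equation}

\emph{Step 2: mass distribution.} Let $\eps>0$ and let $m$ be large. Let $\nu$ be the conditional law of $A_m$ given $\FF_0$, and put
$$
b=(C_0+1)\beta^m,\qquad Q=-\log\nu(B(A_m,2b)),\qquad Q_k=\sum_{j<k}Q\circ T^{jm}.
$$
The function $Q$ is bounded and $\FF_m$-measurable. By \eqref{eq:rec} and \eqref{eq:full}, we can fix $m$ so that
$$
\E Q\geq S(4b)\geq(1-\eps)\,m\log(1/\beta).
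$$
We claim that for every past, every $y\in\R$ and every $k\geq0$,
\begin{equation}\label{eq:super}
\E\big[e^{Q_k}\one_{\{|Z-y|\leq\beta^{km}\}}\mid\FF_0\big]\leq1.
\end{equation}
This is trivial for $k=0$. For $k\geq1$, the event in \eqref{eq:super} implies that $A_m\in B(y,b)$ and that $Z\circ T^m$ is within $\beta^{(k-1)m}$ of $\beta^{-m}(y-A_m)$. Conditioning on $\FF_m$ and using induction, we bound the left side by $\E[e^Q\one_{\{A_m\in B(y,b)\}}\mid\FF_0]$. This is at most one, because $e^Q\leq1/\nu(B(y,b))$ when $A_m\in B(y,b)$.

By Birkhoff's theorem for $T^m$, there are a constant $C$ and an event $\Omega$ of positive probability on which $|Q_k-k\,\E Q|\leq\eps k+C$ for all $k$. Fix a past for which $\PP(\Omega\mid\FF_0)>0$; this also fixes $V$. Define a non-zero measure on $\Lambda$ by $\mathfrak m(E)=\PP(\Omega\cap\{\xi\in E\}\mid\FF_0)$.

Let $E$ be a ball of radius $\alpha^{nm}$, with $n$ large. Then $L_V(E)\subseteq B(y,\beta^{km})$ for some $y$ and some integer $k=n\log\alpha/\log\beta+O(1)$, and $k\geq n$ because $\alpha<\beta$. By (V), the event $\xi\in E$ leaves $O(1)$ possibilities for $\omega_1^{nm}$, each of probability $N^{-nm}$. For each of them, it confines $Z\circ T^{nm}$ to an interval of radius $\beta^{(k-n)m}$. On $\Omega$ we have
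$$
Q_{k-n}\circ T^{nm}=Q_k-Q_n\geq(k-n)\E Q-2\eps k-2C.
$$
Applying \eqref{eq:super} at time $nm$, we obtain
$$
\mathfrak m(E)\leq C'N^{-nm}e^{-(k-n)\E Q+2\eps k}\leq C''\Big(\frac\alpha{N\beta}\Big)^{nm}e^{C_1\eps nm},
$$
where $C_1$ depends only on $\alpha$ and $\beta$. The mass distribution principle gives $\dim_H\Lambda\geq(\log(N\beta/\alpha)-C_1\eps)/\log(1/\alpha)$. Let $\eps\to0$.
\end{proof}

\section{Lower bound for the general case}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $d\leq s<s'$, and suppose that the sum of $\varphi^{s'}$ over the loops at $J$ is infinite. Suppose also that two loops at $J$ have different fixed slopes, or that \textup{(ii)} of Theorem~\ref{thm:core} holds. Then $\dim_H\Lambda>s$, and $D(\mu)>s$ for some ergodic $\mu$.
\end{proposition}

\begin{proof}
Take a homogeneous set $W$ from Lemma~\ref{lem:type}. If $u,u'$ are loops with $e_u\neq e_{u'}$, fix $k$ so large that the loops $u_1=u^ku'^k$ and $u_2=u'^ku^k$ satisfy $h_{u_1}(\BB)\cap h_{u_2}(\BB)=\emptyset$, and replace $W$ by $Wu_1\cup Wu_2$. The new set is homogeneous. It satisfies (i), because $e_{wu_j}\in h_{u_j}(\BB)$. Its weight has changed by a factor independent of $W$.

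In either case, then, we have a homogeneous set $W$ that satisfies (i) or (ii) and has $\sum_W\varphi^s>1$. Replacing $W$ by $WW$ preserves these properties and makes $\lambda_w$ positive. Now $N\beta\alpha^{s-1}>1$, so Theorem~\ref{thm:core} gives
$$
\dim_H\Lambda\geq1+\frac{\log(N\beta)}{\log(1/\alpha)}>s.
$$
Let $n$ be the length of the words in $W$. The average of the first $n$ shifts of the uniform Bernoulli measure on $W^{\mathbb N}$ is an ergodic measure $\mu$ on $\Sigma$. It has $nh_\mu=\log N$, $n\chi_1=\log(1/\alpha)$ and $n\chi_2=\log(1/\beta)$. So $D(\mu)$ equals the middle expression above.
\end{proof}

By Lemma~\ref{lem:upper}, each of the three theorems follows once the hypotheses of Proposition~\ref{prop:lower} are verified for all $d\leq s<s'<s_0$.

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Apply Lemma~\ref{lem:loops} to $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
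Fix $j\in\CC$. The loops at $I_j$ are the closed paths at $j$. Their $\varphi^{s'}$-weights have infinite sum by the Perron--Frobenius theorem. Suppose that they all have the same fixed slope $e$. For $i\in\CC$ put $e_i=h_w(e)$, where $w$ leads from $I_j$ to $I_i$. This does not depend on $w$, since any two such words become loops after a common word $u$ is appended, and $h_u$ is injective. These vectors contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $J$ be the interval given by Lemma~\ref{lem:loops} for $s'$. Suppose that all loops at $J$ have the same fixed slope $e_0$. We construct an invariant slope field.

For an open interval $K$, put $U(K)=\bigcup_wf^{|w|}(K\cap I_w)$. This set is open and forward invariant. We first show that it omits only finitely many points, following Li and Yorke \cite{LY}. Finitely many components $C$ of $U(K)$ contain an endpoint of some $I_i$. Choose $\eta>0$ smaller than the length of some component and smaller than the lengths of all non-empty intervals $f(C\cap I_i)$ for these $C$. Every other component is mapped onto a longer interval. Hence the finite union of the components of length at least $\eta$ is forward invariant. By transitivity it is dense, so it omits only finitely many points.

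By Lemma~\ref{lem:type}, there is a homogeneous set $W$ of at least two loops at $J$. The attractor of $\{\psi_w\}_{w\in W}$ is infinite, so it meets $U(K)$. Thus some open interval $f^{|w|}(K\cap I_w)$ contains $\psi_u(J)$ for a long concatenation $u$ of words of $W$. We conclude that \emph{from every open interval $K$ some word leads to $J$}.

Now define $e=h_w(e_0)$ on $f^{|w|}(J\cap I_w)$. Suppose that the intervals belonging to $w$ and $w'$ intersect in $K$, and let $u$ lead from $K$ to $J$. Then $wu$ and $w'u$ are loops at $J$. So $h_u(h_w(e_0))=e_0=h_u(h_{w'}(e_0))$, and $h_w(e_0)=h_{w'}(e_0)$. Hence $e$ is well defined and locally constant on $U(J)$, which makes it a step function. It is invariant by construction, contrary to the hypothesis.
\end{proof}

It remains to identify $s_0$ with the number used in \cite{BRS} for interval maps. A compact invariant set $B$ is a \emph{Markov subset} if it is covered by finitely many closed intervals with disjoint interiors, each inside some $\overline{I_i}$, such that for any two of them $f(C\cap B)$ contains $C'\cap B$ or is disjoint from it. Hofbauer's pressure $\phof(s)$ is the supremum, over such $B$, of the pressure of the admissible words that occur in $B$.

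\begin{lemma}\label{lem:hof}
For an interval map, $s_0$ is the unique zero of $\phof$.
\end{lemma}

\begin{proof}
Clearly $\phof\leq P$, and $\phof$ is continuous and strictly decreasing. So it suffices to show that $\phof(s)>0$ for $1\leq s<s_0$. Lemmas~\ref{lem:loops} and~\ref{lem:type} give a homogeneous set $W$ of loops at an interval $J$ with $\sum_W\varphi^s>3$. Discard the at most two words for which $\overline{\psi_w(J)}\not\subseteq J$. The remaining weight exceeds $1$.

The attractor of the remaining $\psi_w$ lies in $\bigcup_{w\in W}I_w$. Its forward images therefore form a compact invariant set $E$ at some distance $2\eta>0$ from the endpoints of the $I_i$. Take $m$ such that all cylinders of length $m$ are shorter than $\eta$. Let $B\supseteq E$ be the set of points whose orbits stay in the closures of those cylinders of length $m$ that meet $E$. These closures are $\eta$-far from the endpoints of the $I_i$. So $B$ is compact and invariant, and it contains no endpoint of a cylinder of length $m$.

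Let $C\subseteq I_i$ and $C'$ be two of these cylinders, and suppose that $x\in C\cap B$ and $f(x)\in C'$. Then $f(I_i)\supseteq B(f(x),\eta)\supseteq C'$. Hence $f(C)\supseteq C'$ and $f(C\cap B)\supseteq C'\cap B$. So $B$ is a Markov subset. Its pressure at $s$ is positive because $\sum_W\varphi^s>1$.
\end{proof}

\section{Examples and the hypotheses of \cite{BRS}}\label{sec:ex}

\subsection{Rapaport's condition}
For one-dimensional fibres this is the inequality $D(\mu)+\dim\mu_F>d+1$. Here $\mu$ is an ergodic measure of maximal Lyapunov dimension (or one of a sequence approaching the maximum), and $\mu_F$ is the law of the slope $V$ determined by the past. Such a measure lives on a class $\CC$ whose words have pressure zero at $s_0$. If there were vectors $(e_i)_{i\in\CC}$ as in Theorem~\ref{thm:markov}, then $\mu_F$ would have finite support. Since $D(\mu)\leq d+1$, the inequality would fail. So Theorem~\ref{thm:markov} contains \cite[Theorem~1.5]{BRS}.

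\subsection{Essentially non-diagonal systems}
In its geometric form, this condition of \cite{BRS} asks for periodic words $\iv,\jv$ (words all of whose powers are admissible) and a connecting word $\hbar$ such that
$$
\iv\hbar\jv\text{ is admissible},\qquad e_\iv\neq e_\jv,\qquad h_\hbar(e_\iv)\neq e_\jv.
$$

\begin{lemma}\label{lem:end}
Let $f$ be an interval map and let $F$ be essentially non-diagonal. Assume one of the following.
\begin{itemize}
\item[(a)] The word $\hbar$ connects the periodic orbits: $\iv^{\,n}\hbar\jv^{\,n}$ is admissible for every $n$.
\item[(b)] Every point of $\bigcup_iI_i$ lies in some $f(I_j)$.
\end{itemize}
Then $F$ has no invariant slope field.
\end{lemma}

\begin{proof}
Suppose that $e$ is such a field, and that it takes $n$ values.

(a) For all but finitely many $x$ in the cylinder of $\iv^{\,n}\hbar\jv^{\,n}$, the slopes $h_\iv^k(e(x))$, $0\leq k\leq n$, are values of $e$. Two of them coincide, so $e(x)=e_\iv$. At the start of the block $\jv^{\,n}$ the field therefore equals $h_\hbar(e_\iv)$. By the same argument it equals $e_\jv$, a contradiction.

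(b) A jump of $e$ at a point of $\bigcup_iI_i$ produces, at a preimage in $I_j$, a jump that is $\gamma_j/|\lambda_j|$ times larger. There are only finitely many jumps, so $e$ has no jump inside any $I_i$. Since $\iv\iv$ and $\jv\jv$ are admissible, $e$ equals $e_\iv$ on the first interval of $\iv$ and $e_\jv$ on the first interval of $\jv$. Since $\iv\hbar\jv$ is admissible, $h_\hbar(e_\iv)=e_\jv$, a contradiction.
\end{proof}

Condition (b) holds for every transitive Markov map and for every map with a full branch. If both (a) and (b) are dropped, the dimension formula can fail.

\begin{example}\label{ex:kink}
We work on $[0,9]$, with $I_1=(0,2)$, $I_2=(2,\frac92)$, $I_3=(\frac92,5)$ and $I_4=(5,9)$. Let $f$ map $I_1$ and $I_2$ increasingly onto $(2,8)$, and $I_3$ increasingly onto $(8,9)$. On $I_4$ let $f(x)=18-2x$. Cutting $I_4$ at $8$ gives a Markov partition with an irreducible graph, so $f$ is transitive.

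Put $G(x)=(2-x)_++\frac43(x-8)_+$. The function $G\circ f-\frac32G$ is affine on each $I_i$, and it vanishes on $I_4$. So $g_i(x,z)=\frac32(z-G(x))+G(f(x))$ defines a system of our type, whose repeller is the graph of $G$. Thus $\dim_H\Lambda=1<s_0$. Nevertheless, for $\iv=134$, $\hbar=13$ and $\jv=4$, the word $\iv\hbar\jv$ is admissible, and $e_\iv=-1$, $e_\jv=0$, $h_\hbar(e_\iv)=\frac43$.
\end{example}

\subsection{Fibres of higher dimension}
For fibres $\R^k$, the condition HESC of \cite{BRS} also requires that the orthogonal parts of the $g_i$ preserve no finite collection of non-trivial subspaces. For $s\leq k$ the weight of a word is $|\lambda_w|^{-s}$. The next example shows that \cite[Theorem~1.4]{BRS} fails for $k=2$.

\begin{example}\label{ex:k2}
Let $I_1,I_2,I_3$ be the thirds of $[0,1]$, and let the Markov map $f$ send each of them onto $(0,\frac23)$ with slope $2$. On $\R^2=\mathbb C$, with $\sigma=(3+4\mathrm i)/5$, put
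$$
g_1^{-1}(z)=\tfrac34z,\qquad g_2^{-1}(z)=\tfrac34z+1,\qquad g_3^{-1}(z)=\tfrac34\sigma z+2.
$$
The rotation $\sigma$ has infinite order. The images of $0$ under words of length $n$ lie in $20^{-n}\Z[\mathrm i]$. They are distinct, because $3$ is a prime of $\Z[\mathrm i]$ and the translations $0,1,2$ are distinct modulo $3$. So HESC holds.

There are $3\cdot2^{n-1}$ admissible words of length $n$. The pressure at $s=2$ is therefore $\log\frac98>0$, and its zero exceeds $2$. But the letter $3$ can occur only at the start of an admissible word. Hence $\Lambda$ lies in the two planes $\R\times\R$ and $\R\times(2+\sigma\R)$, and $\dim_H\Lambda\leq2$.
\end{example}

\end{document}
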